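# An explicit optimal universal quantizer and the exact price of not knowing the Hessian

Claude

*Autonomous unpublished manuscript*

## Abstract

In weight quantization a vector $w\in\mathbb R^n$ is stored with $R$ bits per coordinate, and the loss is $(w-\hat w)^\top\Sigma(w-\hat w)$. The encoder knows $\Sigma$ but the decoder does not. Efficient methods with guarantees lose $0.255$ bit (WaterSIC) or an unbounded amount (GPTQ, even after a random rotation) against the waterfilling bound, and these guarantees hold only at high rate. Harbuzova, Ordentlich and Polyanskiy showed that a random codebook loses at most $0.11$ bit, and asked for an explicit and efficient construction.

We give one and prove that it is optimal. A single explicit decoder and a polynomial-time encoder achieve loss at most $w^\top\Sigma(I+T\Sigma)^{-1}w$ for every $w$, $\Sigma$ and $T>0$, using $\frac12\log_2\det(I+T\Sigma)$ bits plus a polynomially small overhead per coordinate. No codebook does better on more than a vanishing fraction of the rotations of any instance. For Gaussian weights the worst-case gap to waterfilling is therefore an explicit constant $G_*\approx0.1083$ bit. It remains so if the decoder receives $o(n^2)$ free bits about $\Sigma$.

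## 1. Introduction

Write $\log=\log_2$ and $\|x\|_A^2=x^\top Ax$, and let $|x|$ be the Euclidean norm. Throughout, $\Sigma\ne0$ is positive semidefinite with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. In a linear layer, $\Sigma$ is the second moment of the input, that is, the Hessian of the layerwise loss.

A storage format is a codebook $\mathcal C\subset\mathbb R^n$ fixed before $\Sigma$ is known. For $W\sim N(0,I_n)$ its distortion is
$$D(\mathcal C,\Sigma)=\tfrac1n\,\mathbb E\min_{c\in\mathcal C}\|W-c\|_\Sigma^2 .$$
Even a codebook designed for $\Sigma$ needs the waterfilling rate to reach distortion $D$:
$$R_{\rm wf}(\Sigma,D)=\frac1{2n}\sum_i\log\max(1,\lambda_i/t),\qquad\text{where } D=\frac1n\sum_i\min(\lambda_i,t).$$
(Set $R_{\rm wf}=0$ for $D>\operatorname{tr}\Sigma/n$.) How close to this bound can one fixed format come, and can it do so efficiently?

### Previous results

**Efficient methods.** Consider the high-rate limit, with entropy coding across many rows that share $\Sigma$. There WaterSIC [LSOP, OP] is within $0.255$ bit of waterfilling. Li [Li] showed that GPTQ [FAHA] after a Haar rotation loses a further $\frac12\log\kappa-\log\ln\kappa+O(1)$ bits on the worst $\Sigma$ of condition number $\kappa$. So rotation does not make GPTQ universal. More generally, every fixed lattice loses at least $0.254$ bit on some $\Sigma$ [HOP]. Efficient optimal codes are known for Gaussian vectors under the Euclidean loss, for example [LSL].

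**Existence.** For $R\ge0$ define $T=T(\Sigma,R)$ and $D_{\rm rc}$ by
$$R=\frac1{2n}\log\det(I+T\Sigma),\qquad D_{\rm rc}(\Sigma,R)=\frac1n\operatorname{tr}\big[\Sigma(I+T\Sigma)^{-1}\big].$$
Harbuzova, Ordentlich and Polyanskiy [HOP] proved that a scaled random Gaussian codebook of rate $R+o(1)$ has distortion at most $D_{\rm rc}(\Sigma,R)+o(1)\operatorname{tr}\Sigma/n$ for all $\Sigma$ at once. They also showed that this curve is within $0.11$ bit of waterfilling, and that the worst spectra have two distinct eigenvalues. Their code takes exponential time and space, and they call an explicit efficient construction "the most immediate open direction". The diagonal case goes back to [MWZ].

### New results

Define
$$d^*(w,\Sigma,R)=w^\top\Sigma(I+T\Sigma)^{-1}w,\qquad T=T(\Sigma,R).$$
Then $\mathbb E\,d^*(W,\Sigma,R)=nD_{\rm rc}(\Sigma,R)$ whenever $\mathbb E\,WW^\top=I$.

**Theorem 1 (construction).** There is an absolute constant $C$ with the following property. Let $1/\varepsilon\ge16$ be an integer and let $n\ge\varepsilon^{-160}$. There is an explicit deterministic map $\mathrm{Dec}$ from bit strings to $\mathbb Q^n$, depending only on $n$ and $\varepsilon$, and there is a randomized encoder. For **every** $w\in\mathbb R^n$, **every** $\Sigma$ and **every** $R>0$, the encoder returns a string $s$ of $\lfloor n(R+C\varepsilon(1+R))\rfloor$ bits and an integer $q$ such that $\hat w=2^q\,\mathrm{Dec}(s)$ satisfies
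$$\|w-\hat w\|_\Sigma^2\le d^*(w,\Sigma,R).$$
The inequality always holds; only the running time is random. Apart from reading and writing $s$:

- decoding takes $O(n\varepsilon^{-3}\log^3n)$ arithmetic operations;
- encoding takes $O(n^2\varepsilon^{-3}\log n)$ expected operations, after $O(n^3)$ preprocessing of $T\Sigma$.

The construction uses no shared randomness, no rotation and no bound on the condition number. The exponent $q$ records the scale of the input, which is arbitrary in Theorem 1. For Gaussian weights it can be absorbed in the rate.

**Corollary 2.** For $n,\varepsilon$ as above and every $R>0$, there is an explicit fixed-length code of rate $R+O(\varepsilon(1+R))$, with the same running times, whose distortion on $N(0,I_n)$ is at most $D_{\rm rc}(\Sigma,R)$ for every $\Sigma$.

This solves the problem of [HOP] and removes their additive distortion term.

To state the converse we allow $a$ vectors to be coded jointly. For $\mathcal C\subset\mathbb R^{n\times a}$ and a standard Gaussian $W\in\mathbb R^{n\times a}$, put
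$$D(\mathcal C,\Sigma)=\tfrac1{na}\,\mathbb E\min_{c\in\mathcal C}\operatorname{tr}\big[(W-c)^\top\Sigma(W-c)\big].$$

**Theorem 3 (converse).** Let $V$ be Haar distributed on $O(n)$.

(a) For $n\ge3$, every finite $\mathcal C\subset\mathbb R^n$ and all $w,\Sigma,R$,
$$\Pr\Big[\min_{c\in\mathcal C}\|Vw-c\|^2_{V\Sigma V^\top}<d^*(w,\Sigma,R)\Big]\le|\mathcal C|\,2^{-(n-2)R}.$$
Hence $\mathbb E\,D(\mathcal C,V\Sigma V^\top)\ge\big(1-|\mathcal C|2^{-(n-2)R}\big)D_{\rm rc}(\Sigma,R)$.

(b) Fix $R$ and $\kappa$. Let $\Sigma_n$ have spectrum in $[1/\kappa,1]$ and let $a=o(n)$. Let $\mathcal F_n$ be any family of $2^{o(n^2)}$ codebooks in $\mathbb R^{n\times a}$, each of size at most $2^{naR}$. Then
$$\mathbb E\min_{\mathcal C\in\mathcal F_n}D(\mathcal C,V\Sigma_nV^\top)\ge D_{\rm rc}(\Sigma_n,R)-o(1).$$

Thus Theorem 1 attains $d^*$ on every rotation of an instance, while no code of slightly lower rate beats $d^*$ on more than an exponentially small fraction of the rotations. Part (b) says that a free header of $o(n^2)$ bits about $\Sigma$ does not help. Such a header could hold per-column step sizes, a permutation, or a few eigenvectors.

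Finally, for $b\ge1$ let
$$\psi(b)=b-1-\ln b,\qquad \varphi(b)=\operatorname{arsinh}\frac1{2b}+2b-\sqrt{4b^2+1}.$$
Let $b_*\approx1.6524$ be the unique solution of $\psi(b)=\varphi(b)$, and put
$$G_*=\frac{\psi(b_*)}{2\ln2}\approx0.1083 .$$

**Theorem 4 (exact price).**

(a) For all $\Sigma$ and $R>0$, we have $R-R_{\rm wf}(\Sigma,D_{\rm rc}(\Sigma,R))\le G_*$. If $\Sigma$ has condition number $\kappa$, this difference is also at most $\frac12\log\big(1+\kappa/(4^R-1)\big)$.

(b) For every $G<G_*$ there is a rate $R$ with the following property. For any families $\mathcal F_n$ as in Theorem 3(b) and all large $n$, some $\Sigma$ satisfies $R-R_{\rm wf}(\Sigma,D(\mathcal C,\Sigma))>G$ for every $\mathcal C\in\mathcal F_n$.

The first claim of (a) is the bound of [HOP] with its sharp constant; we include a short proof. Part (b) shows that this constant belongs to the problem and not to random coding. By Corollary 2 it is attained in polynomial time. At high rate and fixed $\kappa$ the gap of our code tends to zero (letting $n\to\infty$ first), so both the $0.255$ bit of WaterSIC and the loss found by Li disappear.

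### Method and credit

We reduce the problem to sending a random vector that has the mean of a certain Gaussian and almost no larger covariance, at a cost equal to the relative entropy of that Gaussian. The vector is built as a sum of small *isotropic* steps. Only their drifts depend on $\Sigma$, and the decoder never needs the drifts.

The drift is Föllmer's [Fö, Le]. The idea of compressing by transmitting a diffusion step by step is from [HJA, TSHM]. Each step is sent using Arıkan's transform [Ar] and the coupling of PolarSim [SBPW]; see [OSEWB, RPK] for extensions of that scheme with shared randomness. Polynomial speed of polarization is due to [GX, HAU], and we give a short proof of the form we need.

Three further ideas give a worst-case, fixed-length code.

- A quadratic loss needs only pairwise independence, so the randomness fits inside the message.
- Each step has a bit budget fixed in advance, and its noise level adapts to that budget.
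- A few coordinates, rounded as in WaterSIC, absorb all very large eigenvalues.

## 2. Preliminaries

In Sections 3–5, $n$ and $\varepsilon$ are as in Theorem 1, and all implied constants are absolute. Messages are self-delimiting, so they can be concatenated and padded. An integer $k$ is written with at most $2\log(|k|+1)+3$ bits.

*Unbiased rounding* to a grid of step $\Delta$ picks one of the two neighbouring grid points so as to preserve the mean. Its variance is at most $\Delta^2/4$.

A *short float* is a positive binary floating-point number with $\lceil\log(1/\varepsilon)\rceil+3$ mantissa bits after the leading one. The squares of consecutive short floats have ratio at most $1+\varepsilon/2$.

We take $T$ as given. If only $R$ is given, bisection finds a $T$ whose rate lies in $[R,R+\varepsilon]$. This suffices, since $d^*$ is nonincreasing in $T$.

**The basic identity.** Put
$$A=T\Sigma,\qquad M=I+A,\qquad P=I-M^{-1}=AM^{-1},\qquad p=Pw.$$
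Then $T\,d^*(w,\Sigma,R)=w^\top Pw$. Since $Mp=Aw$ and $AP=A-P$, expanding both sides gives
$$T\big(\|w-x\|_\Sigma^2-d^*(w,\Sigma,R)\big)=\|x-p\|_M^2-|x|^2\qquad\text{for all }x\in\mathbb R^n.\tag{1}$$
Both the construction and the converse rest on (1).

**The curve $D_{\rm rc}$.** Let $S_k=\frac1n\sum_i\big(\lambda_i/(1+T\lambda_i)\big)^k$. Then $dS_k/dT=-kS_{k+1}$ and $dR/dT=S_1/(2\ln2)$, so
$$dD_{\rm rc}/dR=-(2\ln2)\,S_2/S_1 .$$
From $S_2\ge S_1^2$ we get
$$D_{\rm rc}(\Sigma,R+\varepsilon)\le4^{-\varepsilon}D_{\rm rc}(\Sigma,R).\tag{2}$$
From $S_2^2\le S_1S_3$, the ratio $S_2/S_1$ decreases in $T$, so $D_{\rm rc}$ is convex in $R$. If $\lambda_1\le1$, it is also $(2\ln2)$-Lipschitz.

## 3. An unbiased isotropic quantizer

The relative entropy of a sign with mean $\theta$ with respect to a uniform sign is
$$\iota(\theta)=1-H_2\Big(\frac{1+\theta}2\Big)=\frac1{\ln2}\sum_{j\ge1}\frac{\theta^{2j}}{2j(2j-1)},$$
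where $H_2$ is the binary entropy. The standard bound $H_2(x)\le2\sqrt{x(1-x)}$ and the series give
$$1-\sqrt{1-\theta^2}\le\iota(\theta)\le\frac{\theta^2(1+\theta^2)}{2\ln2}.\tag{3}$$

### 3.1 Polarization

Let $N$ be a power of two. Arıkan's transform $x\mapsto u$ is a bijection of $\{\pm1\}^N$, defined recursively. For $N=1$ it is the identity. Otherwise, transform the two halves of $x$ into $u'$ and $u''$, and set
$$u_{2i-1}=u_i'u_i'',\qquad u_{2i}=u_i''.$$

Given $\theta\in(-1,1)^N$, let the $x_i$ be independent with means $\theta_i$. Put $\beta_i=\mathbb E[u_i\mid\theta,u_1,\dots,u_{i-1}]$, and define $\beta_i',\beta_i''$ likewise for the two halves. Bayes' rule gives
$$\beta_{2i-1}=\beta_i'\beta_i'',\qquad \beta_{2i}=\frac{\beta_i''+u_{2i-1}\beta_i'}{1+u_{2i-1}\beta_i'\beta_i''}.\tag{4}$$
By this recursion, the transform, its inverse and the successive values $\beta_1,\dots,\beta_N$ each take $O(N\log N)$ operations.

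**Lemma 5.** Let $\theta_1,\dots,\theta_N$ be i.i.d. with any law on $(-1,1)$. There is a set $F\subset[N]$, depending only on that law and $N$, such that
$$N-|F|\le N\,\mathbb E\,\iota(\theta_1)+\sqrt2\,N^{0.9},\qquad \sum_{i\in F}\mathbb E|\beta_i|\le\sqrt2\,N^{0.9}.$$

*Proof.* Put $\alpha_i=\mathbb E\beta_i^2$ and $\zeta_i=\mathbb E\sqrt{1-\beta_i^2}$. We first show that
$$\sum_i\sqrt{\alpha_i\zeta_i}\le N^{0.9}.\tag{5}$$
In (4) the variables $\beta'=\beta_i'$ and $\beta''=\beta_i''$ are i.i.d. Let $\alpha,\zeta$ be their parameters, and put $f=\sqrt{1-\beta'^2}$ and $g=\sqrt{1-\beta''^2}$.

For the odd index,
$$1-\beta_{2i-1}^2=f^2+g^2-f^2g^2\le(f+g-fg)^2,$$
since the difference is $2fg(1-f)(1-g)$. Hence $\alpha_{2i-1}=\alpha^2$ and $\zeta_{2i-1}\le\zeta(2-\zeta)$.

For the even index, $\sqrt{1-\beta_{2i}^2}$ equals $fg/(1\pm\beta'\beta'')$ with conditional probability $(1\pm\beta'\beta'')/2$. Hence $\zeta_{2i}=\zeta^2$ and
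$$1-\alpha_{2i}=\mathbb E\,\frac{f^2g^2}{1-\beta'^2\beta''^2}\ge(1-\alpha)^2,$$
so $\alpha_{2i}\le\alpha(2-\alpha)$.

By Cauchy–Schwarz, the two indices together contribute to (5) at most
$$\sqrt{\alpha\zeta}\Big(\sqrt{\alpha(2-\zeta)}+\sqrt{\zeta(2-\alpha)}\Big)\le\sqrt{\alpha\zeta}\,\sqrt{(\alpha+\zeta)(4-\alpha-\zeta)}.$$
Jensen's inequality gives $\alpha\le1-\zeta^2$, so $\alpha+\zeta\le5/4$. The last factor is therefore at most $\sqrt{55}/4<2^{0.9}$, and (5) follows by induction.

Let $F=\{i:\alpha_i\le1/2\}$. For $i\in F$ we have $\zeta_i\ge1-\alpha_i\ge1/2$, so $\mathbb E|\beta_i|\le\sqrt{2\alpha_i\zeta_i}$. For $i\notin F$, (3) gives
$$1\le\mathbb E\,\iota(\beta_i)+\zeta_i\le\mathbb E\,\iota(\beta_i)+\sqrt{2\alpha_i\zeta_i}.$$
The chain rule for entropy gives $\sum_i\mathbb E\,\iota(\beta_i)=N\,\mathbb E\,\iota(\theta_1)$. Summing and using (5) proves both claims. ∎

### 3.2 Sending pairwise independent signs

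**Lemma 6.** For each $m\ge8$ there are an explicit deterministic decoder and a randomized encoder with the following property. For every $\theta\in(-1,1)^m$, the decoded vector $z\in\{\pm1\}^m$ has pairwise independent coordinates with $\mathbb Ez_i=\theta_i$. The message length is at most
$$\sum_i\iota(\theta_i)+Y,\qquad\text{where } Y\ge0,\quad \mathbb EY=O(m^{29/30}\log m).$$
Both algorithms take $O(m\log m)$ operations.

*Proof.* Let $N$ be the largest power of two with $N^3\le m$. Pad $\theta$ with zeros and split it into at most $8N$ *groups* of $N^2$ coordinates.

*Header.* The encoder draws one uniform permutation of $[N^2]$ and uses it to split every group into $N$ ordered *blocks* of length $N$. It also draws independent uniform vectors $\chi_g,\chi'_j\in\{\pm1\}^N$, one for each group $g$ and one for each $j\in[N]$. It writes all of these in the message, using $O(N^2\log N)$ bits. The *mask* of block $j$ in group $g$ is the entrywise product of $\chi_g$ and $\chi'_j$. The masks are uniform and pairwise independent.

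*Sampling.* Consider a block with mask $r$. For $i=1,\dots,N$, compute $\beta_i$ from the block's means and from $u_1,\dots,u_{i-1}$. With a fresh coin, set $u_i=r_i$ with probability $\min(1,1+r_i\beta_i)$, and set $u_i=-r_i$ otherwise.

The sign $r_i$ is uniform given the earlier history of this block. So, given that history, $u_i$ has mean $\beta_i$, and a *mismatch* $u_i\ne r_i$ has probability $|\beta_i|/2$. The inverse transform of $u$ therefore has independent coordinates with exactly the prescribed means. These are the block's coordinates of $z$.

Given the permutation, any two blocks use independent masks and coins. So any two coordinates of $z$ have the required product law. This law does not depend on the permutation, so it also holds unconditionally.

*Body.* For each group and each $i\in[N]$, the encoder describes the set of blocks in that group with a mismatch at index $i$. After one flag bit it uses the shorter of two descriptions: an $N$-bit indicator vector, or a count followed by a list. For a set of size $k$ the second costs $O((1+k)\log N)$ bits. The decoder recovers each $u$, inverts the transform and undoes the permutation.

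*Length.* Fix a group, and apply Lemma 5 to the empirical law of its $N^2$ means. The resulting set $F$ is used only in the analysis. The indicator vectors for $i\notin F$ cost at most
$$\sum_{j\in\text{group}}\iota(\theta_j)+\sqrt2N^{1.9}$$
bits.

The positions in a block are distributed as $N$ i.i.d. uniform elements of the group, conditioned to be distinct. The conditioning event has probability at least $1-\binom N2/N^2\ge1/2$. So a block's expected number of mismatches in $F$ is at most twice its value for i.i.d. means, hence at most $\sqrt2N^{0.9}$. The lists for $i\in F$ thus cost $O(N^{1.9}\log N)$ bits in expectation.

Summing over groups gives $\mathbb EY=O(N^{2.9}\log N)$. ∎

### 3.3 From signs to vectors

**Lemma 7.** There are an explicit deterministic decoder and a randomized encoder such that, for every $v\in\mathbb R^n$, the decoded vector satisfies
$$\mathbb E\hat v=v,\qquad\operatorname{Cov}\hat v\preceq I.$$
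The message length is at most $(1+\varepsilon)|v|^2/(2\ln2)+Y$, where $Y\ge0$ and $\mathbb EY=O(\varepsilon^{-1}n^{29/30}\log^2n)$. Apart from reading and writing, both algorithms take $O(n\varepsilon^{-1}\log^2n)$ operations.

*Proof.* Let $J$ be the least power of $4$ with $\varepsilon J\ge4\ln n$. Call $i$ *large* if $v_i^2>\varepsilon J$.

Send the number of large coordinates. For each of them, send its index and an unbiased rounding $\hat v_i\in\mathbb Z$. This costs at most
$$\log n+2\log(|v_i|+2)+4\le v_i^2/(2\ln2)$$
bits, because $v_i^2>4\ln n$ and $n\ge16^{160}$.

Next apply Lemma 6 with $m=nJ$. For $j\in[J]$, take $\theta_{ij}=0$ if $i$ is large and $\theta_{ij}=v_i/\sqrt J$ otherwise. If $i$ is not large, put $\hat v_i=J^{-1/2}\sum_jz_{ij}$.

By pairwise independence, the $\hat v_i$ are unbiased and uncorrelated, with variances at most $1$. Since $\theta_{ij}^2\le\varepsilon$, the length bound follows from (3). ∎

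After padding with zeros, the lemma also applies in any dimension below $n$.

## 4. Sending the moments of a Gaussian that the decoder does not know

For $M\succeq I$ and $\mu\in\mathbb R^n$, the relative entropy of $N(\mu,M^{-1})$ with respect to $N(0,I)$ is, in bits,
$$\mathcal K(\mu,M)=\frac{|\mu|^2+\ln\det M-\operatorname{tr}(I-M^{-1})}{2\ln2}.$$

**Proposition 8.** There are an explicit deterministic decoder, depending only on $n$ and $\varepsilon$, and a randomized encoder with the following property. For every $M\succeq I$ and every $\mu$ with $|\mu|^2\le2n$, the decoded vector $X$ satisfies
$$\mathbb EX=\mu,\qquad\operatorname{Cov}X\preceq(1+\varepsilon)M^{-1}.$$
The message length is at most
$$\mathcal K(\mu,M)+O\big(\varepsilon(n+\log\det M)\big)+Y,\qquad\text{where } Y\ge0,\quad\mathbb EY=O(\varepsilon^2n).$$

*Proof.* **Step 1: set aside the heavy coordinates.** Let $L=n^{1/\varepsilon}$. Run Cholesky elimination on $M$. As long as the current Schur complement has a diagonal entry larger than $L$, eliminate that coordinate. Label the eliminated coordinates $1,\dots,h$ in order, and call them *heavy*. Then
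$$M=U^\top\operatorname{diag}(\pi_1,\dots,\pi_h,M')\,U,$$
where each $\pi_j>L$, and $U$ is unit upper triangular with the same last $n-h$ rows as $I$.

It follows that $M'^{-1}$ is the lower right block of $M^{-1}$. Hence $M'\succeq I$. Also $\|M'\|\le\operatorname{tr}M'\le nL$, and
$$\log\det M=\log\det M'+\sum_j\log\pi_j,\qquad \operatorname{tr}(I-M'^{-1})\ge\operatorname{tr}(I-M^{-1})-h .$$
In particular $h\le\varepsilon\log\det M$. Let $\mu'$ consist of the last $n-h$ coordinates of $\mu$. Then
$$\mathcal K(\mu',M')+\tfrac12\sum_j\log\pi_j\le\mathcal K(\mu,M)+O(\varepsilon\log\det M).\tag{6}$$
If $h=n$, skip Steps 2–4.

**Step 2: the walk.** Put $A'=M'-I$. Let $K$ be the least integer with $(1+\varepsilon)^K\ge nL$, so $K=O(\varepsilon^{-2}\log n)$. Define
$$\Lambda=(1+\varepsilon)^K-1,\qquad t_k=\frac{(1+\varepsilon)^{K-k}-1}{\Lambda},\qquad\delta_k=t_k-t_{k+1}.$$
Thus $1=t_0>\dots>t_K=0$. The ratio $(1+t_k\lambda)/(1+t_{k+1}\lambda)$ increases in $\lambda$ and equals $1+\varepsilon$ at $\lambda=\Lambda$. Every eigenvalue $\lambda$ of $A'$ lies in $[0,\Lambda]$ and therefore satisfies
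$$1+t_k\lambda\le(1+\varepsilon)(1+t_{k+1}\lambda).\tag{7}$$
Define the deterministic quantities
$$B_k=A'(I+t_{k+1}A')^{-1},\qquad\Gamma_k=1+|\mu'|^2+\sum_{j<k}\delta_j\operatorname{tr}B_j^2 .$$

Start from $y_0=0$. In round $k=0,\dots,K-1$ the encoder does the following.

1. Compute the drift $g_k=(I+t_kA')^{-1}(M'\mu'-A'y_k)$.
2. Let $\sigma_k$ be the largest short float with $\sigma_k^2\le\delta_k(1+|g_k|^2)/\Gamma_k$.
3. Send $\sigma_k$. Send $v_k=\delta_kg_k/\sigma_k$ by Lemma 7, with fresh randomness.
4. Set $y_{k+1}=y_k+\sigma_k\hat v_k$.

The decoder outputs $y_K=\sum_k\sigma_k\hat v_k$ on the non-heavy coordinates.

**Step 3: moments of the walk.** Let $\xi_k=\sigma_k(\hat v_k-v_k)$, so that $y_{k+1}=y_k+\delta_kg_k+\xi_k$. Given the earlier rounds, $\xi_k$ has mean zero and covariance at most $\sigma_k^2I$. Define $g_K$ by the same formula as the other drifts. Then
$$(I+t_{k+1}A')g_{k+1}=(I+t_kA')g_k-\delta_kA'g_k-A'\xi_k=(I+t_{k+1}A')g_k-A'\xi_k .$$
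Hence $g_{k+1}=g_k-B_k\xi_k$, and
$$y_{k+1}+t_{k+1}g_{k+1}=y_k+t_kg_k+(I+t_{k+1}A')^{-1}\xi_k .$$
Since $g_0=\mu'$, summing these two relations gives
$$g_k=\mu'-\sum_{j<k}B_j\xi_j,\qquad y_K=\mu'+\sum_{k<K}(I+t_{k+1}A')^{-1}\xi_k.\tag{8}$$

We claim that $\mathbb E\sigma_k^2\le\delta_k$, and so $\mathbb E\xi_k\xi_k^\top\preceq\delta_kI$. Suppose this holds for all $j<k$. The $\xi_j$ are martingale differences, so (8) gives $1+\mathbb E|g_k|^2\le\Gamma_k$. The choice of $\sigma_k$ then gives the claim for $k$.

By (8), $\mathbb Ey_K=\mu'$. By the claim and (7),
$$\operatorname{Cov}y_K\preceq\sum_k\delta_k(I+t_{k+1}A')^{-2}\preceq(1+\varepsilon)\sum_k\delta_k(I+t_kA')^{-1}(I+t_{k+1}A')^{-1}.$$
The $k$-th term of the last sum equals $t_k(I+t_kA')^{-1}-t_{k+1}(I+t_{k+1}A')^{-1}$. The sum telescopes, and
$$\operatorname{Cov}y_K\preceq(1+\varepsilon)M'^{-1}.\tag{9}$$

**Step 4: cost of the walk.** By the maximality of $\sigma_k$, we always have $|v_k|^2\le(1+\varepsilon)\delta_k\Gamma_k$. Exchanging the order of summation,
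$$\sum_k\delta_k\Gamma_k=1+|\mu'|^2+\sum_j\delta_jt_{j+1}\operatorname{tr}B_j^2 .$$
Let $\lambda$ be an eigenvalue of $A'$ and let $t\in[t_{j+1},t_j]$. The function $t\lambda/(1+t\lambda)$ is nondecreasing in $t$, so (7) gives
$$\frac{t_{j+1}\lambda^2}{(1+t_{j+1}\lambda)^2}\le(1+\varepsilon)\frac{t\lambda^2}{(1+t\lambda)^2}.$$
Moreover
$$\int_0^1\frac{t\lambda^2\,dt}{(1+t\lambda)^2}=\ln(1+\lambda)-\frac\lambda{1+\lambda}.$$
Summing over the eigenvalues, we obtain
$$\sum_k\frac{(1+\varepsilon)|v_k|^2}{2\ln2}\le(1+\varepsilon)^3\big(\mathcal K(\mu',M')+1\big).\tag{10}$$

Since $\varepsilon^{-5}\le n^{1/32}$, the $K$ overhead terms from Lemma 7 have total expectation
$$O(\varepsilon^{-3}n^{29/30}\log^3n)=O(\varepsilon^2n).$$

It remains to pay for the scales. We have $\delta_k\ge\varepsilon/\Lambda$ and $\Gamma_k\le1+2n+n\Lambda^2$, so $\log(1/\sigma_k)\le O(\varepsilon^{-1}\log n)$. Hence the mantissa and exponent of $\sigma_k$ take $O(\log n+\sigma_k^2)$ bits. The expected total is $O(K\log n)=O(\varepsilon^2n)$.

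**Step 5: the heavy coordinates.** Let $\Delta_j$ be the power of two in $(\pi_j^{-1/2},2\pi_j^{-1/2}]$. For $j=h,\dots,1$, let $X_j$ be an unbiased rounding to the grid $\Delta_j\mathbb Z$ of
$$\mu_j-\sum_{i>j}U_{ji}(X_i-\mu_i).$$
The $j$-th coordinate of $U(X-\mu)$ is the error of this rounding. Given everything chosen before, it has mean zero and variance at most $1/\pi_j$. The remaining coordinates of $U(X-\mu)$ form $y_K-\mu'$. Together with (9), this gives $\mathbb EX=\mu$ and
$$\operatorname{Cov}X\preceq(1+\varepsilon)\,U^{-1}\operatorname{diag}(\pi_1,\dots,\pi_h,M')^{-1}U^{-\top}=(1+\varepsilon)M^{-1}.$$

The encoder sends $h$. For each heavy coordinate it sends the original index, the integer $\log(1/\Delta_j)$, the integer part of $X_j$, and the $\log(1/\Delta_j)$ fractional bits of $X_j$. This takes at most
$$\tfrac12\log\pi_j+O\big(\log n+\log\log\pi_j+X_j^2/n\big)$$
bits. Since $\pi_j>n^{1/\varepsilon}$, we have $\log n\le\varepsilon\log\pi_j$ and
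$$\log\log\pi_j=\log(\varepsilon\log\pi_j)+\log(1/\varepsilon)\le2\varepsilon\log\pi_j .$$
Also $\mathbb E|X|^2\le4n$. So the heavy coordinates cost $(\frac12+O(\varepsilon))\sum_j\log\pi_j$ bits, plus a nonnegative term of expectation $O(\log n)$.

Add this to (10), and use (6) together with $\mathcal K(\mu',M')=O(n+\log\det M)$. This gives the stated length. ∎

## 5. Proofs of Theorem 1 and Corollary 2

### Proof of Theorem 1

Use the notation of (1). If $p=0$, then $\hat w=0$ works, and one flag bit signals this case. Otherwise let $\tau$ be the largest short float for which $\mu=p/\tau$ satisfies $|\mu|^2\ge\operatorname{tr}P+8\varepsilon n$. Since $\operatorname{tr}P\le n$, the spacing of short floats gives
$$\operatorname{tr}P+8\varepsilon n\le|\mu|^2\le\operatorname{tr}P+9\varepsilon n\le2n.\tag{11}$$
Apply Proposition 8 to $(\mu,M)$ and put $\hat w=\tau X$. The mantissa of $\tau$ goes in the string $s$, and its exponent is $q$.

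By (11), $\mathcal K(\mu,M)\le nR+O(\varepsilon n)$. So the length is at most $nR+O(\varepsilon n(1+R))+Y$.

Let $Z=X-\mu$. By (1), the required distortion bound is equivalent to $\|Z\|_M^2\le|\mu+Z|^2$, that is, to
$$\|Z\|_A^2\le|\mu|^2+2\langle\mu,Z\rangle.\tag{12}$$
We bound three failure probabilities.

* By (11) and $\varepsilon\le1/16$,
$$\mathbb E\|Z\|_A^2\le(1+\varepsilon)\operatorname{tr}P\le\frac{1+\varepsilon}{1+8\varepsilon}|\mu|^2\le(1-4\varepsilon)|\mu|^2.$$
By Markov's inequality, $\|Z\|_A^2>(1-2\varepsilon)|\mu|^2$ has probability at most $(1-4\varepsilon)/(1-2\varepsilon)\le1-2\varepsilon$.
* We have $\operatorname{Var}\langle\mu,Z\rangle\le2|\mu|^2$. By Chebyshev's inequality, $|\langle\mu,Z\rangle|>\varepsilon|\mu|^2$ has probability at most $1/(4\varepsilon^3n)\le\varepsilon/2$.
* Since $\mathbb EY=O(\varepsilon^2n)$, the event $Y>C'\varepsilon n$ has probability at most $\varepsilon/2$ for a suitable absolute constant $C'$.

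With probability at least $\varepsilon$ none of these events occurs. In that case (12) holds and the message fits in the stated length. The encoder checks these two conditions directly and repeats until both hold. It then pads the message. The expected number of trials is at most $1/\varepsilon$.

*Running time.* The decoder runs the decoder of Lemma 7 $K$ times, adds the scaled results and copies the heavy coordinates. This takes $O(n\varepsilon^{-3}\log^3n)$ operations.

The encoder computes $P$, the elimination of Step 1 and an orthogonal tridiagonalization of $A'$ in $O(n^3)$ operations. After that, each $\operatorname{tr}B_k^2$ and each round takes $O(n^2)$ operations, and so does Step 5. One trial therefore takes $O(Kn^2)$ operations. ∎

For rational $w$ and $T\Sigma$, the algorithm is also polynomial in the bit model if Gaussian elimination replaces tridiagonalization. Indeed, $1+|g_k|$ grows by a factor of at most $\Lambda n^{O(1)}$ per round, so every $y_k$ is dyadic of polynomial length. All other quantities come from rational linear algebra or from conditional probabilities of a product measure with rational parameters.

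### Proof of Corollary 2

Run Theorem 1 at rate $R'=R+\varepsilon$, and let $Q=\lceil4nR'+\log(6n/\varepsilon^2)\rceil$. If $|q|\le Q$, append $q$ to the message. Otherwise encode the zero vector. This adds $O(\log Q)=O(\varepsilon n(1+R))$ bits.

By (11), $|PW|/\sqrt{2n}\le\tau\le|W|$. Also $\|P\|\ge1-4^{-R'}\ge\varepsilon$, so $|PW|$ is at least $\varepsilon$ times the absolute value of a standard normal variable. Hence
$$\Pr(|q|>Q)\le\sqrt{2n}\,2^{-Q}/\varepsilon+n4^{-Q}\le2n2^{-Q}.$$
Next, $\mathbb E\|W\|_\Sigma^4\le3(\operatorname{tr}\Sigma)^2$, and
$$\operatorname{tr}\Sigma\le\|M\|\operatorname{tr}(\Sigma M^{-1})\le4^{nR'}nD_{\rm rc}(\Sigma,R').$$
By Cauchy–Schwarz, the event $|q|>Q$ contributes at most $\varepsilon D_{\rm rc}(\Sigma,R')$ to the distortion. The total is at most $(1+\varepsilon)D_{\rm rc}(\Sigma,R')$, which is at most $D_{\rm rc}(\Sigma,R)$ by (2). ∎

## 6. The converse

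We use a classical fact, due to Archimedes when $k=3$. If $x$ is uniform on a sphere of radius $r$ about the origin in $\mathbb R^k$, then its first $k-2$ coordinates are uniform in the ball of radius $r$ in $\mathbb R^{k-2}$.

**Lemma 9.** Let $x$ be uniform on a sphere of radius $r\ge0$ about the origin, in a subspace $E$ of codimension $j\le n-3$. For all $w,\Sigma,R$,
$$\Pr\big[\|w-x\|_\Sigma^2<d^*(w,\Sigma,R)\big]\le\prod_{i=j+1}^{n-2}(1+T\lambda_i)^{-1/2}.$$

*Proof.* We may assume $T>0$. By (1), the event is $\|x-p\|_M<r$, which is empty if $r=0$. Let $p_E$ be the $M$-orthogonal projection of $p$ onto $E$. The event implies $\|x-p_E\|_M<r$.

By Cauchy interlacing, the form $M$ restricted to $E$ has eigenvalues $m_1\ge m_2\ge\cdots$ with $m_i\ge1+T\lambda_{i+j}$. Project $x$ onto its top $n-j-2$ eigenvectors. The projection is uniform in a ball of radius $r$. On the event, it lies in a fixed ellipsoid with semi-axes $r/\sqrt{m_i}$. The ratio of the two volumes gives the bound. ∎

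### Proof of Theorem 3(a)

We have $\|Vw-c\|_{V\Sigma V^\top}=\|w-V^\top c\|_\Sigma$, and $V^\top c$ is uniform on a sphere. The product of the $n-2$ largest eigenvalues of $M$ is at least $(\det M)^{(n-2)/n}=4^{(n-2)R}$. Apply Lemma 9 with $j=0$ and take a union bound over $\mathcal C$.

For the second claim, average over $w=W$. The vector $VW$ is standard Gaussian and independent of $V$. ∎

### Proof of Theorem 3(b)

*Reduction to one codebook.* Let $\ell=\log|\mathcal F_n|=o(n^2)$ and $k=\max(1,\lceil\sqrt\ell/a\rceil)$. The codebook $\bigcup_{\mathcal C\in\mathcal F_n}\mathcal C^k$ codes $ka=o(n)$ vectors at rate at most $R+\sqrt\ell/n$. For every $\Sigma$, its distortion is at most $\min_{\mathcal C}D(\mathcal C,\Sigma)$. So it suffices to treat a single codebook $\mathcal C\subset\mathbb R^{n\times a}$ with $a=o(n)$ and $|\mathcal C|\le2^{naR_n}$, where $R_n=R+o(1)$.

Write $\Sigma=\Sigma_n$. Replacing $W$ by $VW$, we must bound from below the loss of $V^\top c$ against $W$ under $\Sigma$, for all $c\in\mathcal C$ at once.

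*Rates of the columns.* Condition on $W$ and fix $c\in\mathcal C$. Choose $O\in O(a)$ such that $cO$ has orthogonal columns. Let $w_j$ and $x_j$ be the columns of $WO$ and $V^\top cO$. The loss equals $\sum_j\|w_j-x_j\|_\Sigma^2$. Define
$$\rho_j=\inf\big\{r\ge0:\ d^*(w_j,\Sigma,r)\le\|w_j-x_j\|_\Sigma^2\big\}.$$
Given $x_1,\dots,x_{j-1}$, the vector $x_j$ is uniform on a sphere in a subspace of codimension less than $a$. For $T=T(\Sigma,r)$, Bernoulli's inequality gives
$$1+T\lambda_1\le(1+T\lambda_n)^\kappa\le4^{\kappa r}.$$
The product in Lemma 9 omits at most $a+1$ eigenvalues. With $n'=n-(a+1)\kappa=n-o(n)$, we get
$$\Pr(\rho_j>r\mid x_1,\dots,x_{j-1})\le2^{-n'r}.$$
So the conditional mean of $2^{(n'-1)\rho_j}$ is at most $n'$, and $\mathbb E\,2^{(n'-1)\sum_j\rho_j}\le n^a$.

Put $R'=(nR_n+2\log n)/(n'-1)=R+o(1)$. By Markov's inequality and a union bound, with probability at least $1-n^{-a}$,
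$$\frac1a\sum_j\rho_j\le R'\qquad\text{for every }c\in\mathcal C.\tag{13}$$

*Every column is typical.* Let $\Pi_k$ be the projection onto the top $k$ eigenvectors of $\Sigma$. For $k\ge a$, the least singular value of a $k\times a$ standard Gaussian matrix is below $\sqrt k-\sqrt a-t$ with probability at most $e^{-t^2/2}$ [DS, Theorem II.13].

Take $t=2\sqrt{\ln n}$ and $\eta=2(\sqrt a+t)/\sqrt n=o(1)$. With probability at least $1-1/n$,
$$|\Pi_kWu|^2\ge k-\eta n\qquad\text{for all }k\le n\text{ and all unit }u\in\mathbb R^a.$$
(For $k<a$ the right side is negative.) For every $T\ge0$, the matrix $\Sigma(I+T\Sigma)^{-1}$ is a nonnegative combination of the $\Pi_k$ with total weight at most $1$. Therefore
$$d^*(Wu,\Sigma,r)\ge n\big(D_{\rm rc}(\Sigma,r)-\eta\big)\qquad\text{for all }r\ge0\text{ and all unit }u.\tag{14}$$

*Conclusion.* Suppose (13) and (14) hold. Since $D_{\rm rc}$ is convex and decreasing, every $c\in\mathcal C$ has normalized loss at least
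$$\frac1{na}\sum_jd^*(w_j,\Sigma,\rho_j)\ge\frac1a\sum_jD_{\rm rc}(\Sigma,\rho_j)-\eta\ge D_{\rm rc}(\Sigma,R')-\eta .$$
This happens with probability $1-o(1)$. Since $D_{\rm rc}$ is at most $1$ and is $(2\ln2)$-Lipschitz, the theorem follows. ∎

## 7. The exact price

The substitution $1+y=e^\vartheta$ gives
$$\max_{y\ge0}\Big[\ln(1+y)-\frac{by^2}{1+y}\Big]=\max_{\vartheta\ge0}\big[\vartheta-2b(\cosh\vartheta-1)\big]=\varphi(b).\tag{15}$$
The maximum is attained where $2\sinh\vartheta=1/b$, so the maximizing $y$ lies in $(0,1/b)$. By (15), $\varphi$ is positive and decreasing. The function $\psi$ increases from $0$ to $\infty$ on $[1,\infty)$. Hence $b_*>1$ exists and is unique. From now on $b=b_*$.

### Proof of Theorem 4(a)

For $0<z\le y$, put
$$f(y,z)=\ln(1+y)-\ln\frac yz+b\Big(\frac y{1+y}-z\Big).$$
We claim that $f\le\psi(b)$. As a function of $z>0$, the expression is concave with its maximum at $z=1/b$.

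If $y\le1/b$, then $f(y,z)\le f(y,y)\le\varphi(b)=\psi(b)$, by (15).

If $y\ge1/b$, put $x=y/(1+y)\in[1/(1+b),1)$. Then
$$f(y,z)\le f(y,1/b)=bx-\ln x-1-\ln b .$$
This is convex in $x$. At the left endpoint it equals $f(1/b,1/b)\le\psi(b)$, and at $x=1$ it equals $\psi(b)$. This proves the claim.

Let $t$ be the water level for $D=D_{\rm rc}(\Sigma,R)$. For each $\lambda_i>0$ put $y_i=T\lambda_i$ and $z_i=T\min(\lambda_i,t)$. Equality of the two distortions says that $\sum_iy_i/(1+y_i)=\sum_iz_i$. Therefore
$$(2\ln2)\big(R-R_{\rm wf}(\Sigma,D)\big)=\frac1n\sum_{i:\lambda_i>0}f(y_i,z_i)\le\psi(b).\tag{16}$$

For the second bound, note that $\frac1n\sum_iz_i\le1$. By Jensen's inequality,
$$R_{\rm wf}=\frac1{2n}\sum_i\log\frac{y_i}{z_i}\ge\frac1{2n}\sum_i\log y_i .$$
So $R-R_{\rm wf}\le\frac12\log(1+1/y_n)$. Finally, $y_n=y_1/\kappa\ge(4^R-1)/\kappa$. ∎

### Proof of Theorem 4(b)

Let $y_*<1/b$ be the maximizer in (15). For large $H$, define $\omega\in(0,1)$ by
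$$\omega\Big(\frac H{1+H}-\frac1b\Big)=(1-\omega)\frac{y_*^2}{1+y_*}.$$
Consider the spectral law with mass $\omega$ at $H$ and mass $1-\omega$ at $y_*$. By the choice of $\omega$, the parameter $T=1$ and the water level $1/b$ give the same distortion. By the identity in (16), the two rates differ by
$$\frac{(1-\omega)\varphi(b)+\omega f(H,1/b)}{2\ln2}.$$
This tends to $G_*$ as $H\to\infty$. Fix $H$ for which it exceeds $G$, and let $R$ be the rate of this law at $T=1$.

Let $\Sigma_n$ have $\lfloor\omega n\rfloor$ eigenvalues equal to $1$ and the rest equal to $y_*/H$. Rescaling the spectrum does not change the rate gap. By Theorem 3(b), there is a rotation $\Sigma$ of $\Sigma_n$ on which every $\mathcal C\in\mathcal F_n$ has distortion at least $D_{\rm rc}(\Sigma_n,R)-o(1)$.

For these two-point spectra, $D_{\rm rc}$ is continuous in the mass $\omega$. Likewise $R_{\rm wf}$ is jointly continuous in $(\omega,D)$ and nonincreasing in $D$. So the gap exceeds $G$ for all large $n$. ∎

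## 8. What is not claimed

The block length and running times are polynomial in $1/\varepsilon$, but the exponent $160$ and the constants are far too large for use at present layer sizes. We have not optimized them. The walk in Section 4 uses the isotropic quantizer only through the statement of Lemma 7, so a better one can be substituted directly.

The converse covers formats that code $o(n)$ weight vectors at a time. When $\Theta(n)$ vectors sharing one $\Sigma$ are coded jointly, our code is still within $G_*+o(1)$ bits of optimal at every fixed rate, because waterfilling remains a lower bound. We do not determine the exact limit in that regime.
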